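# HOCUS: Estimating All Betweenness Centralities of Random Networks in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sampling algorithms for betweenness centrality pay separately for every shortest path they draw. On the standard random models of complex networks a path costs about $\sqrt n$, and about $n$ paths are needed to estimate a typical node. We present HOCUS, an algorithm that lowers the amortized cost of a sample to polylogarithmic. Its error guarantee holds on every undirected unweighted graph. It estimates every centrality $b(v)$ within $\eta\max\{b(v),1/n\}$, and it does so in time $\tilde O(m+n/\eta^2)$ on random graphs with arbitrary expected degrees and polylogarithmic diameter. This covers power laws of every exponent above 2, and it allows an adversary to rescale each edge probability by a polylogarithmic factor. When the degrees also have bounded second moment, additive error $\varepsilon$ costs $\tilde O(\sqrt m/\varepsilon+1/\varepsilon^2)$. HOCUS combines a signed sampling design, supported on a few source–target tables, with a procedure that draws exactly uniform shortest paths for a whole table at once.

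## 1 Introduction

The betweenness centrality $b(v)$ of a node [14] is the probability that a random shortest path between two random nodes passes through $v$. On a graph with $n$ nodes and $m$ edges, Brandes' algorithm [8] computes all these values in $O(nm)$ time. The Strong Exponential Time Hypothesis excludes truly subquadratic exact algorithms for sparse graphs [5]. Large networks are therefore analysed by sampling shortest paths [7, 11, 20, 21, 22].

The running time of such a method is the number of samples times the cost of one sample. The first factor is well understood. By the bounds behind SILVAN [20], $\tilde O(1/(\beta\eta^2))$ independent samples give relative error $\eta$ for all nodes with $b(v)\ge\beta$. The second factor has been studied on random graphs. There a bidirectional breadth-first search (BFS) draws a path in time $n^{1/2+o(1)}$ if the degrees have bounded second moment, and in time $n^{(4-\tau)/2+o(1)}$ if they follow a power law with exponent $2<\tau<3$ [7].

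The centralities sum to the average number $\rho$ of internal nodes of a shortest path, so the average centrality is only $\rho/n$. Reaching this scale takes about $n$ samples, and the resulting time bound is $n^{3/2+o(1)}$ at best. For closeness centrality, in contrast, all nodes of a small-world graph can be approximated in near-linear time [13].

**Our contributions.** We obtain near-linear time for betweenness on random networks. Our algorithm is HOCUS (*HyperbOlic-Cross Unbalanced Search*).

- We give an unbiased estimator that reads $1+\log_2N$ source–target tables with $N$ entries each. Up to a logarithmic factor, its variance is that of $N$ independent samples (Section 4.1).

- We give a procedure that draws an independent, exactly uniform shortest path for every entry of a table (Section 4.2). It is correct on every graph. Its time is $\tilde O(n+m+N)$ whenever the diameter and a deterministic mixing parameter are polylogarithmic.

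- We prove that the mixing parameter is polylogarithmic on random graphs with arbitrary expected degrees, and on bounded-degree graphs of nearly optimal diameter (Section 4.4). This gives our main result, Theorem 4.8: all nodes are estimated within $\eta\max\{b(v),1/n\}$ in time $\tilde O(m+n/\eta^2)$ on small-world random graphs. For constant $\eta$ this is optimal up to polylogarithmic factors on sparse graphs, since $n$ values are returned.

- We show that the same running time on all graphs would give triangle detection in $k$-node graphs in time $\tilde O(k^2)$ (Section 4.5).

## 2 Related work

Riondato and Kornaropoulos [21] bounded the number of sampled paths through the VC-dimension. ABRA [22], KADABRA [7], Bavarian [11] and SILVAN [20] stop earlier by adapting to the data. All of them draw independent samples and run a separate search for each one. We change both of these choices.

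The analysis of bidirectional BFS on random graphs quoted above is due to Borassi and Natale [7]. We reuse their idea of choosing a middle edge in proportion to the number of paths through it. Cerf et al. [9] find one exact shortest path, not a uniform one, in time $n^{1/2+o(1)}$ for $2<\tau<3$. Distance labels do not remove the polynomial overhead: for $\tau>3$, exact labels have total size $\tilde\Omega(n^{3/2})$ [24]. Analysing an algorithm under deterministic conditions on neighbourhoods follows [3, 6]. Sharing searches across a table by storing them in buckets goes back to Knopp et al. [19]. Their method enumerates all collisions between searches, which we cannot afford.

Our estimator applies the sparse-grid combination technique [16], in the manner of multi-index Monte Carlo [17], with the numbers of sources and of targets as the two indices. Its analysis uses Hoeffding's decomposition [18]. The closest idea is the debiasing protocol of Gopalan et al. [15], which corrects a square table by exact row and column means. For betweenness, each exact mean would cost a full BFS. To our knowledge, no near-linear bound was known for estimating all betweenness centralities with relative guarantees on these models.

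## 3 Preliminaries

### 3.1 Graphs and Betweenness Centrality

Let $G=(V,E)$ be a simple, undirected, unweighted graph with $n\ge3$ nodes and $m$ edges. Let $d(s,t)$ be the distance, possibly infinite. Let $\sigma_{st}$ be the number of shortest $s$–$t$ paths, with $\sigma_{ss}=1$, and let $\sigma_{st}(v)$ count those having $v$ as an internal node. Then
$$b(v)=\frac1{n(n-1)}\sum_{s\ne t}\frac{\sigma_{st}(v)}{\sigma_{st}},$$
where disconnected pairs contribute zero. The *vertex diameter* $D$ is the largest number of nodes on a shortest path.

We write $X_r(s)=\{x:d(s,x)=r\}$ for spheres and $B_r(s)=\{x:d(s,x)\le r\}$ for balls, with $B_{-1}(s)=\emptyset$. We set $\mathrm{vol}(A)=\sum_{v\in A}(\deg v+1)$ and $M=\mathrm{vol}(V)=n+2m$. For disjoint sets, $e(A,A')$ is the number of edges between them.

The graph is given by adjacency arrays, and $n$ and $m$ are known. As in [7], arithmetic takes unit time. So do logarithms and drawing a uniform real. The notation $\tilde O$ hides factors polylogarithmic in $n$, in the sample size $N$ and in $1/\delta$.

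### 3.2 Random Graphs

**Definition 3.1.** Let each pair $\{x,y\}$ be an edge independently with probability $p_{xy}$. Put $w_x=1+\sum_{y\ne x}p_{xy}$, $W=\sum_xw_x$ and $\bar w=\sum_xw_x^2/W$. For $\kappa\ge1$, the random graph is *$\kappa$-rank-one* if
$$1-\exp\Big(-\frac{w_xw_y}{\kappa W}\Big)\le p_{xy}\le\kappa\,\frac{w_xw_y}{W}\qquad\text{for all }x\ne y .$$

The graph $G(n,p)$ with $p\ge1/n$ is 2-rank-one. For a broader example, fix $A\ge2$ and take weights $\omega_v\in[1/A,n]$ with sum $\Omega\le An$. Take arbitrary symmetric factors $a_{xy}\in[1/A,A]$, and let
$$p_{xy}=\min\{1,a_{xy}\,\omega_x\omega_y/\Omega\}.$$
Then $\omega_x/(2A^3)\le w_x\le2A\omega_x$, so $\kappa=A^{O(1)}$. This includes Chung–Lu power-law graphs with any exponent $\tau>2$. It also includes degree-corrected block models with positive affinities and unknown communities. Our algorithm is never given $p_{xy}$, $w_x$ or $\kappa$.

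We use two Chernoff bounds [12, Theorem 1.1]. If $Y$ is a sum of independent $[0,1]$ variables with mean $\mu$, then
$$\Pr(Y<\mu/2)\le e^{-\mu/8},\qquad \Pr(Y>a)\le2^{-a}\ \text{ for }a\ge6\mu. \tag{1}$$

## 4 HOCUS: Estimating Betweenness Centralities from Tables

Section 4.1 reduces the estimation problem to sampling tables of shortest paths, and Section 4.2 shows how to sample them. Section 4.3 assembles the algorithm. Sections 4.4 and 4.5 study when it is fast. All proofs are in the Appendix.

### 4.1 The Hyperbolic-Cross Estimator

A *path table* for sources $S=(s_1,\dots,s_k)$ and targets $T=(t_1,\dots,t_{k'})$ is an array of independent paths $\pi_{ij}$. Each $\pi_{ij}$ is uniform among the shortest $s_i$–$t_j$ paths. It is empty if $s_i=t_j$ or $d(s_i,t_j)=\infty$.

A single table is a poor sample, because its average inherits the variance of its $k$ sources and $k'$ targets. We cancel these errors by combining tables of equal area and different shapes.

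Let $N=2^L$. Draw $s_1,\dots,s_N,t_1,\dots,t_N$ independently and uniformly from $V$. For $h=0,\dots,L$, draw a path table $\pi^h$ for the first $2^h$ sources and the first $2^{L-h}$ targets, using fresh randomness. Let $\epsilon_h(i)=-1$ if $i\le2^{h-1}$, and $\epsilon_h(i)=1$ otherwise. Define
$$Z(v)=\frac{n}{n-1}\cdot\frac1N\sum_{h=0}^L\ \sum_{i\le2^h}\ \sum_{j\le2^{L-h}}\epsilon_h(i)\,\mathbf 1[v\text{ is internal to }\pi^h_{ij}]. \tag{2}$$

**Theorem 4.1.** *For every graph and every node $v$, $\mathbb E Z(v)=b(v)$ and $\mathrm{Var}\,Z(v)\le2(L+1)\,b(v)/N$.*

### 4.2 Sampling a Table of Shortest Paths

Consider a $k\times k'$ table with $N=kk'$. We give each source a search budget of about $\sqrt{Mk'/k}$ and each target a budget of about $\sqrt{Mk/k'}$. The product of the two budgets is $M$, the threshold at which two searches meet in a random graph. Their total over the table is $2\sqrt{MN}\le M+N$, whatever its shape.

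The difficulty is in combining the searches. Two spheres may be joined by polynomially many edges, and the spheres of nearby nodes overlap heavily. We therefore look at only a few joining edges per entry, and certify that they suffice.

#### 4.2.1 Searches, links and predictions

A *search with budget $c$* is a BFS from $s$ that scans the adjacency lists of $X_r(s)$ only if $\mathrm{vol}(B_r(s))\le c$. It stops at the first radius $r=r_s(c)$ at which this test fails or the scan finds no new node. In the latter case the search is *complete*. It records the spheres up to radius $r_s(c)$, the counts $\sigma_{sx}$ and the BFS predecessors.

An *$(r,r')$-link* of $(s,t)$ is an ordered pair $(x,y)$ of adjacent nodes with
$$x\in X_r(s)\setminus B_{r'-1}(t),\qquad y\in X_{r'}(t)\setminus B_{r-1}(s).$$
Thus it is an edge between the spheres that neither BFS scanned on the way to them.

Suppose $d(s,t)>r+r'$. Then every edge between the two spheres is a link, and links exist if and only if $d(s,t)=r+r'+1$. In that case each shortest path has a link as its $(r+1)$-th edge, and the link $(x,y)$ occurs in exactly $\sigma_{sx}\sigma_{ty}$ shortest paths.

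Order each sphere around $s$ by nonincreasing $\sigma_{sx}$, breaking ties by node label. Let $P_s(x)$ be the prefix of its sphere that ends at $x$. For positive node weights $z$, put
$$u^z_s(x)=\sum_{x'\in P_s(x)}\min\{1,z_{x'}/z_x\}\ \in[1,n].$$
Let $\hat d_v$ be $\deg v+1$ rounded up to a power of two. Let $u_s(x)$ be $u^{\hat d}_s(x)$ rounded down to a power of two. Define
$$\Phi_{st}(x,y)=u_s(x)\,u_t(y)\,\min\{1,\hat d_x\hat d_y/M\}.$$
Informally, $\Phi_{st}(x,y)$ predicts from the degrees how many links carry at least as many paths as $(x,y)$. When it is large, $(x,y)$ is unlikely to be selected and rarely needs to be examined.

#### 4.2.2 The sampling procedure

**Algorithm 1: Round$(S,T,\lambda)$.**

1. Run a search with budget $c=\lambda\sqrt{Mk'/k}$ from every $s_i$, and with budget $c'=\lambda\sqrt{Mk/k'}$ from every $t_j$. Call their radii $r_i$ and $r'_j$.
2. *Solve* the entries with $s_i=t_j$ by the empty path. All other entries are *active*.
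3. For $\ell=0,1,\dots$, while some entry is active, process each active entry $(i,j)$ as follows, with $s=s_i$ and $t=t_j$.
   - **(A)** If $\ell>r_i+r'_j$, solve the entry by the empty path when one of its two searches is complete. Otherwise *abandon* it. In both cases skip (B) and (C).
   - **(B)** Let $r=\min\{\ell,r_i\}$, $r'=\ell-r$ and $q(x,y)=\min\{1,\lambda/\Phi_{st}(x,y)\}$. Each $(r,r')$-link $(x,y)$ of this entry has an independent uniform $U\in(0,1)$. The link is *revealed* if $U\le q(x,y)$, and its *clock* is $-\ln(1-U)/(\sigma_{sx}\sigma_{ty})$. With $\min\emptyset=\infty$, compute
   $$\theta=\min\Big\{\frac{q(x,y)}{\sigma_{sx}\sigma_{ty}}:\ x\in X_r(s),\ y\in X_{r'}(t),\ q(x,y)<1\Big\}.$$
   - **(C)** If some revealed link has clock at most $\theta$, take the one with the smallest clock. Solve the entry by extending it with uniform shortest $s$–$x$ and $y$–$t$ paths. Otherwise keep the entry active if $\theta=\infty$, and abandon it if $\theta<\infty$.

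Only the revealed links are ever generated (Appendix A.2). The procedure **Table**$(S,T)$ runs Round with $\lambda=1,2,4,\dots$ and fresh randomness, until every entry has been solved in some round. Each entry keeps its first solution.

**Proposition 4.2.** *On every graph, Table$(S,T)$ terminates and returns a path table.*

Two parameters govern its running time.

**Definition 4.3.** The *mixing parameter* $\gamma$ of $G$ is the least $\gamma\ge1$ for which the following hold for all $r,r'\ge0$.

- **(a)** If $d(s,t)>r+r'+1$, then $\mathrm{vol}(X_r(s))\,\mathrm{vol}(X_{r'}(t))\le\gamma M$.
- **(b)** If $d(s,t)>r+r'$, $x\in X_r(s)$ and $y\in X_{r'}(t)$, then $\Phi_{st}(x,y)\le\gamma\,\big(1+e(P_s(x),P_t(y))\big)$.
- **(c)** If some two nodes are at distance greater than $r+r'$, then the average over $(s,t)\in V^2$ of $\sum_{(x,y)}\min\{1,1/\Phi_{st}(x,y)\}$ is at most $\gamma$. The sum is over the $(r,r')$-links of $(s,t)$.

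The *growth parameter* $\Gamma$ is the least $\Gamma\ge1$ with $\frac1n\sum_s\mathrm{vol}(B_{r_s(c)}(s))\le\Gamma(1+c)$ for all $c>0$.

Condition (a) says that large spheres touch. Conditions (b) and (c) say that there are neither far fewer nor far more links than predicted. Every graph has $\gamma\le n^2$.

**Theorem 4.4.** *If the sources and targets are independent and uniform, and $N=kk'$, then Table$(S,T)$ takes expected time*
$$\tilde O\Big(D^3\gamma^2\min\big\{M+N,\ \Gamma(\sqrt{MN}+N)\big\}\Big). \tag{3}$$

### 4.3 The HOCUS Algorithm

Given a power of two $N$ and $\delta\in(0,1)$, HOCUS computes $R$ independent copies of (2), where $R$ is the least odd integer with $R\ge8\ln(n/\delta)$. It draws each table with Table. It returns the median $\tilde b(v)$ of the copies, listing only the nonzero values.

**Theorem 4.5.** *On every graph, with probability at least $1-\delta$,*
$$|\tilde b(v)-b(v)|\le\sqrt{\frac{8\,b(v)\log_2(2N)}{N}}\qquad\text{for all }v\in V .$$
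*The expected running time is given by (3).*

Taking $N=\tilde O(1/\varepsilon^2)$ gives additive error $\varepsilon$. Taking $N=\tilde O(n/\eta^2)$ gives error at most $\eta\sqrt{b(v)/n}$, and hence
$$|\tilde b(v)-b(v)|\le\eta\max\{b(v),1/n\}\qquad\text{for all }v\in V. \tag{4}$$
The threshold $1/n$ is at most the average centrality as soon as $\rho\ge1$. If path endpoints are counted, the centrality in a connected graph is $b(v)+2/n$, and (4) is a purely relative guarantee for every node.

### 4.4 Running Time on Network Models

**Theorem 4.6.** *A $\kappa$-rank-one random graph has $\gamma=O(\kappa\log^{11}n)$ with probability $1-O(n^{-4})$. It has $\Gamma=O(\kappa\bar w\log^4n)$ with probability $1-O(1/\log n)$.*

A small mixing parameter does not require randomness.

**Proposition 4.7.** *Every connected graph with maximum degree $\Delta\ge3$ has $\gamma\le1+36(\Delta-1)^D/n$ and $\Gamma\le\Delta+1$.*

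For fixed $\Delta\geq 3$, a uniformly random $\Delta$-regular graph is connected and satisfies $(\Delta-1)^D=O(n\log n)$ with probability $1-o(1)$ [4]. It therefore has $\gamma=O(\log n)$.

Substituting Theorem 4.6 into Theorem 4.5 gives our main result.

**Theorem 4.8.** *Let $G$ be a $\kappa$-rank-one random graph. With probability $1-o(1)$ over $G$, the following hold for all $\eta,\varepsilon,\delta\in(0,1)$.*

1. *HOCUS achieves (4), with probability at least $1-\delta$, in expected time $\tilde O\big(\kappa^2D^3(m+n/\eta^2)\big)$.*
2. *HOCUS achieves additive error $\varepsilon$ for all nodes, with probability at least $1-\delta$, in expected time*
$$\tilde O\Big(\kappa^2D^3\min\big\{M+\varepsilon^{-2},\ \kappa\bar w\,(\sqrt M/\varepsilon+\varepsilon^{-2})\big\}\Big).$$

With probability $1-o(1)$, $D=O(\log n)$ in $G(n,c/n)$ for fixed $c>1$ [23]. The same holds in the power-law graphs of Chung and Lu [10] with $\tau>2$ and average degree above 1. These models have $\kappa=O(1)$, so guarantee (4) costs $\tilde O(n/\eta^2)$. By Proposition 4.7, it costs the same on random regular graphs of fixed degree.

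When $\bar w=O(1)$, the additive bound is $\tilde O(\sqrt m/\varepsilon+\varepsilon^{-2})$. The corresponding bound for independent bidirectional searches is $m^{1/2+o(1)}/\varepsilon^2$.

### 4.5 General Graphs

Some assumption on the graph is needed for the running time, barring progress on triangle detection. The next reduction is in the style of [1].

**Proposition 4.9.** *Suppose (4) can be achieved with $\eta=1/5$ and probability $2/3$ in time $f(n)$, on all graphs with $m=O(n)$ and $D=O(1)$. Then a triangle in a $k$-node graph can be detected with probability $2/3$ in time $O(k^2)+f(n)$, for some $n=\Theta(k^2)$.*

## 5 Conclusions

We showed that the cost of a shortest-path sample can be made polylogarithmic on small-world random graphs, provided that the samples are arranged in tables. As a result, all betweenness centralities down to the scale $1/n$ can be approximated in near-linear time. Only the running time depends on the model, and the error guarantee holds on every graph.

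Our results are theoretical, and we have not optimized the large polylogarithmic factors. They do not cover geometric models or networks with polynomially sparse cuts. They also do not give relative error for nodes with $b(v)\ll1/n$. These cases, and an experimental evaluation, are natural directions for further work.

## References

[1] A. Abboud, F. Grandoni, V. Vassilevska Williams. Subcubic equivalences between graph centrality problems, APSP and diameter. SODA 2015.

[2] V. Batagelj, U. Brandes. Efficient generation of large random networks. *Phys. Rev. E* 71, 2005.

[3] T. Bläsius, M. Wilhelm. Deterministic performance guarantees for bidirectional BFS on real-world networks. IWOCA 2023.

[4] B. Bollobás, W. Fernandez de la Vega. The diameter of random regular graphs. *Combinatorica* 2, 1982.

[5] M. Borassi, P. Crescenzi, M. Habib. Into the square: on the complexity of some quadratic-time solvable problems. *ENTCS* 322, 2016.

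[6] M. Borassi, P. Crescenzi, L. Trevisan. An axiomatic and an average-case analysis of algorithms and heuristics for metric properties of graphs. SODA 2017.

[7] M. Borassi, E. Natale. KADABRA is an adaptive algorithm for betweenness via random approximation. *ACM JEA* 24, 2019.

[8] U. Brandes. A faster algorithm for betweenness centrality. *J. Math. Sociol.* 25, 2001.

[9] S. Cerf, B. Dayan, U. De Ambroggio, M. Kaufmann, J. Lengler, U. Schaller. Balanced bidirectional breadth-first search on scale-free networks. arXiv:2410.22186.

[10] F. Chung, L. Lu. The average distances in random graphs with given expected degrees. *PNAS* 99, 2002.

[11] C. Cousins, C. Wohlgemuth, M. Riondato. Bavarian: betweenness centrality approximation with variance-aware Rademacher averages. KDD 2021.

[12] D. Dubhashi, A. Panconesi. *Concentration of Measure for the Analysis of Randomized Algorithms.* Cambridge University Press, 2009.

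[13] D. Eppstein, J. Wang. Fast approximation of centrality. SODA 2001.

[14] L. Freeman. A set of measures of centrality based on betweenness. *Sociometry* 40, 1977.

[15] P. Gopalan, R. Meka, P. Raghavendra, M. Singhal, A. Wigderson. The communication complexity of distributed estimation. arXiv:2511.21015.

[16] M. Griebel, M. Schneider, C. Zenger. A combination technique for the solution of sparse grid problems. In *Iterative Methods in Linear Algebra*, 1992.

[17] A.-L. Haji-Ali, F. Nobile, R. Tempone. Multi-index Monte Carlo: when sparsity meets sampling. *Numer. Math.* 132, 2016.

[18] W. Hoeffding. A class of statistics with asymptotically normal distribution. *Ann. Math. Statist.* 19, 1948.

[19] S. Knopp, P. Sanders, D. Schultes, F. Schulz, D. Wagner. Computing many-to-many shortest paths using highway hierarchies. ALENEX 2007.

[20] L. Pellegrina, F. Vandin. SILVAN: estimating betweenness centralities with progressive sampling and non-uniform Rademacher bounds. arXiv:2106.03462.

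[21] M. Riondato, E. Kornaropoulos. Fast approximation of betweenness centrality through sampling. *Data Min. Knowl. Discov.* 30, 2016.

[22] M. Riondato, E. Upfal. ABRA: approximating betweenness centrality in static and dynamic graphs with Rademacher averages. *ACM TKDD* 12, 2018.

[23] O. Riordan, N. Wormald. The diameter of sparse random graphs. *Combin. Probab. Comput.* 19, 2010.

[24] H. Zhang, H. Yu, A. Goel. Pruning based distance sketches with provable guarantees on random graphs. WWW 2019.

## A Appendix

### A.1 Proofs of Section 4.1

**Proof of Theorem 4.1.** Fix $v$, and let $Y^h_{ij}$ be the indicator in (2). Let $F(s,t)=\sigma_{st}(v)/\sigma_{st}$, taken to be zero for equal or disconnected endpoints. For independent uniform $s$ and $t$, its mean is $\mu=\frac{n-1}nb(v)$.

Put $\alpha(s)=\mathbb E_tF(s,t)-\mu$, $\beta(t)=\mathbb E_sF(s,t)-\mu$ and $g=F-\mu-\alpha-\beta$. Then
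$$Y^h_{ij}=\mu+\alpha(s_i)+\beta(t_j)+g(s_i,t_j)+\xi^h_{ij},\qquad \xi^h_{ij}=Y^h_{ij}-F(s_i,t_j).$$
The function $g$ has mean zero in each argument. Given all endpoints, the $\xi^h_{ij}$ are independent and centred. Hence the variables $\alpha(s_i)$, $\beta(t_j)$, $g(s_i,t_j)$ and $\xi^h_{ij}$, over all indices, are centred and pairwise uncorrelated. Their variances satisfy
$$V_\alpha+V_\beta+V_g+V_\xi=\mathrm{Var}\,Y^h_{ij}\le\mu.$$

Let $H_h$ be the $N\times N$ matrix with entry $\epsilon_h(i)$ for $i\le2^h$ and $j\le2^{L-h}$, and zero elsewhere. Let $H=\sum_hH_h$. We need three facts.

- Every column of $H$ sums to 1. Indeed, the columns of $H_0$ sum to 1, and those of $H_h$ sum to 0 for $h\ge1$.
- Every row of $H$ sums to 1. With $h_0=\lceil\log_2i\rceil$, row $i$ sums to $2^{L-h_0}-\sum_{h=h_0+1}^L2^{L-h}=1$.
- $\sum_{i,j}H_{ij}^2\le(L+1)N$. Each $H_h$ has squared Frobenius norm $N$, and for $h<h'$ we have $\langle H_h,H_{h'}\rangle=-2^{L-h'}\sum_{i\le2^h}\epsilon_h(i)\le0$.

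By the first two facts, the triple sum in (2) equals
$$N\mu+\sum_i\alpha(s_i)+\sum_j\beta(t_j)+\sum_{i,j}H_{ij}\,g(s_i,t_j)+\sum_{h,i,j}\epsilon_h(i)\,\xi^h_{ij}.$$
Its mean is $N\mu$. By the third fact, its variance is at most
$$N(V_\alpha+V_\beta)+(L+1)N(V_g+V_\xi)\le(L+1)N\mu.$$
Multiplying the sum by $n/((n-1)N)$ gives both claims. ∎

### A.2 Proofs of Section 4.2

**Proof of Proposition 4.2.** We first check that an entry active at level $\ell$ has $d(s,t)>\ell$. This holds at level 0. An entry stays active only if $\theta=\infty$ and no link is revealed. In that case $q\equiv1$, so there is no link at all, and $d(s,t)>\ell+1$.

In step (A) we therefore have $d(s,t)>r_i+r'_j+1$. A complete search has found its whole component, so the empty path is returned only if $d(s,t)=\infty$.

In step (B), the clocks are independent exponential variables with rates $\sigma_{sx}\sigma_{ty}$. Every link with clock at most $\theta$ is revealed. This is clear if $q(x,y)=1$. Otherwise
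$$U\le-\ln(1-U)\le\theta\,\sigma_{sx}\sigma_{ty}\le q(x,y).$$
So the entry is solved exactly when a link exists and the smallest of *all* its clocks is at most $\theta$. The chosen link is then the overall minimizer.

The minimizer of independent exponential variables is distributed in proportion to their rates, and it is independent of the minimum value. The threshold $\theta$ does not depend on the clocks. Conditioned on the entry being solved, $(x,y)$ is therefore chosen with probability $\sigma_{sx}\sigma_{ty}/\sigma_{st}$, and the resulting path is uniform.

The output of an entry depends only on its own random variables, so the entries are independent. For large enough $\lambda$, all searches are complete and $q\equiv1$. No entry is then abandoned, so Table terminates. ∎

**Lemma A.1.** *For independent uniform sources and targets, Round$(S,T,\lambda)$ with $\lambda\ge1$ can be implemented in expected time $\lambda\,\mathcal C$, where*
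$$\mathcal C=\tilde O\big(D^2\gamma\min\{M+N,\ \Gamma(\sqrt{MN}+N)\}\big).$$

*Proof.* We use balanced search trees for all dictionaries, so no array of size $n$ is initialized.

*Searches.* A search with budget $c$ scans at most $c$ adjacency entries and finds at most $1+c$ nodes. After sorting a sphere, the values $u_s(x)$ are obtained by one pass for each of the $O(\log n)$ values of $\hat d$. All searches together take time $\tilde O(N+\lambda\sqrt{MN})$.

*Thresholds and paths.* Split each sphere into $O(\log^2n)$ classes according to $(u_s(x),\hat d_x)$, and store the largest $\sigma_{sx}$ in each class. The value $q$ is constant on a pair of classes, so $\theta$ is computed in $O(\log^4n)$ time. Each entry is processed at $O(D)$ levels.

To draw a uniform shortest $s$–$x$ path, walk back from $x$, moving to a predecessor $x'$ with probability $\sigma_{sx'}/\sigma_{sx}$. With stored prefix sums this takes time $\tilde O(D)$. These steps cost $\tilde O(DN)$ in total.

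*Revealing links.* At level $\ell$ we treat each split $\ell=r+r'$ with $r,r'<D$ in turn. We generate the revealed $(r,r')$-links of all entries with $r\le r_i$ and $r'\le r'_j$. We discard those whose entry is inactive or uses another split. Define
$$S_x=\{i:r\le r_i,\ x\in X_r(s_i)\},\qquad S_{xy}=\{i\in S_x:y\in B_{r-1}(s_i)\},$$
$$T_y=\{j:r'\le r'_j,\ y\in X_{r'}(t_j)\},\qquad T_{yx}=\{j\in T_y:x\in B_{r'-1}(t_j)\}.$$
An ordered edge $(x,y)$ is a link of exactly the entries in $(S_x\setminus S_{xy})\times(T_y\setminus T_{yx})$. For adjacent $x$ and $y$, each element of $S_{xy}$ or $T_{yx}$ corresponds to an edge scanned by a search. All these lists can thus be built in time $\tilde O(N+\lambda\sqrt{MN})$.

Group $S_x$ by the value of $u_{s_i}(x)$, and $T_y$ by the value of $u_{t_j}(y)$. Store each group as a sorted array, and store the positions of its excluded elements for each edge. A binary search then returns the non-excluded element of any given rank.

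For every ordered edge $(x,y)$ with $S_x\ne\emptyset$, the entries having it as a link split into $O(\log^2n)$ product sets on which $q$ is constant. In each product set we select every element independently with probability $q$, by skipping geometrically distributed gaps [2]. Each selected element receives $U$ uniform in $(0,q)$. This takes polylogarithmic time per edge and per revealed link.

The number of edges visited is at most $M$. It is also at most $\sum_i\mathrm{vol}(B_{r_i}(s_i))$, whose expectation is at most $\Gamma(k+\lambda\sqrt{MN})$.

A level is executed only if some pair is at distance greater than $\ell$, so condition (c) applies to each of its splits. Since $\min\{1,\lambda/\Phi\}\le\lambda\min\{1,1/\Phi\}$, a split reveals at most $\lambda\gamma N$ links in expectation. Summing over at most $D^2$ splits, and using $2\sqrt{MN}\le M+N$, proves the lemma. ∎

**Lemma A.2.** *Let $\lambda\ge\lambda_0:=\max\{D\sqrt\gamma,\ 2\gamma\ln(4N)\}$. For all $S$ and $T$, Round$(S,T,\lambda)$ solves every entry with probability at least $3/4$.*

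*Proof.* Suppose an entry is abandoned in step (A). Neither of its searches is complete, so the two balls have volumes greater than $c$ and $c'$. Each ball consists of at most $D$ spheres. Hence there are $r\le r_i$ and $r'\le r'_j$ with
$$\mathrm{vol}(X_r(s))\,\mathrm{vol}(X_{r'}(t))>cc'/D^2=\lambda^2M/D^2\ge\gamma M.$$
Since $d(s,t)>r+r'+1$, this contradicts (a).

An entry is abandoned in step (C) only at a level with $\theta<\infty$, and it reaches at most one such level. Let $(x,y)$ attain $\theta$ at that level, and write $\Phi=\Phi_{st}(x,y)$. Then $\Phi>\lambda\ge2\gamma$ and $\theta=\lambda/(\Phi\,\sigma_{sx}\sigma_{ty})$.

By (b), there are at least $\Phi/\gamma-1\ge\Phi/(2\gamma)$ edges between $P_s(x)$ and $P_t(y)$. Each is a link. By the ordering of the spheres, each has rate at least $\sigma_{sx}\sigma_{ty}$. The total rate of all links, multiplied by $\theta$, is therefore at least $\lambda/(2\gamma)$.

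All clocks exceed $\theta$ with probability at most $e^{-\lambda/(2\gamma)}\le1/(4N)$. A union bound over the $N$ entries concludes. ∎

**Proof of Theorem 4.4.** Let $2^{a_0}$ be the least power of two that is at least $\lambda_0$. Given $S$ and $T$, the rounds are independent. By Lemma A.2, the round with $\lambda=2^a$, for $a\ge a_0$, is executed with conditional probability at most $4^{-(a-a_0)}$. By Lemma A.1, the expected total time is at most
$$\sum_{a<a_0}2^a\,\mathcal C+\sum_{a\ge a_0}2^a4^{-(a-a_0)}\,\mathcal C=O(\lambda_0\,\mathcal C).$$
Since $\lambda_0=\tilde O(D\gamma)$, this is (3). ∎

### A.3 Proofs of Section 4.3

**Proof of Theorem 4.5.** By Proposition 4.2, each copy of (2) has the distribution assumed in Theorem 4.1. By Chebyshev's inequality, a copy deviates from $b(v)$ by more than $\sqrt{8(L+1)b(v)/N}$ with probability at most $1/4$.

The median deviates only if at least half of the copies do. By Hoeffding's inequality, this has probability at most $e^{-R/8}\le\delta/n$. A union bound over $v$ proves the accuracy claim, since $L+1=\log_2(2N)$.

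The algorithm draws $R(L+1)$ tables, each with $N$ entries and independent uniform endpoints. It then reads their paths in time $\tilde O(DN)$. The time bound follows from Theorem 4.4. ∎

### A.4 Proofs of Section 4.4

The prediction $\Phi$ depends on degrees, and hence on the edges that we want to count. We compare it with a version built from the fixed weights $w_v\in[1,n]$:
$$\varphi(x,y)=\min\{1,w_xw_y/W\},\qquad\Phi^w_{st}(x,y)=u^w_s(x)\,u^w_t(y)\,\varphi(x,y).$$
Since $1-e^{-a}\ge\frac12\min\{1,a\}$, Definition 3.1 gives
$$\varphi(x,y)/(2\kappa)\le p_{xy}\le\kappa\,\varphi(x,y). \tag{5}$$

**Lemma A.3.** *Let $K=2(1+\log_2n)(1+\ln n)$. In every graph,*
$$\sum_{x'\in P_s(x)}\ \sum_{y'\in P_t(y)}\varphi(x',y')\ge\Phi^w_{st}(x,y)\qquad\text{and}\qquad\sum_{x\in X_r(s)}\frac1{u^w_s(x)}\le K .$$

*Proof.* For $a\in(0,1]$ and $z>0$ we have $\min\{1,az\}\ge a\min\{1,z\}$. Hence
$$\varphi(x',y')\ge\min\{1,w_{x'}/w_x\}\,\min\{1,w_{y'}/w_y\}\,\varphi(x,y).$$
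Summing over $x'$ and $y'$ gives the first inequality.

For the second, split the sphere into at most $1+\log_2n$ classes according to $\lfloor\log_2w_x\rfloor$. The $i$-th node of a class, in the order of the sphere, has $u^w_s(x)\ge i/2$. Each class therefore contributes at most $2(1+\ln n)$. ∎

**Proof of Theorem 4.6.** Let $\Lambda=80\ln n$.

*Degrees.* By (1), with probability $1-O(n^{-9})$,
$$w_v/\Lambda\le\deg v+1\le\Lambda w_v\qquad\text{for all }v. \tag{6}$$
The lower bound is trivial when $w_v\le\Lambda$, and follows from the first inequality of (1) otherwise.

Under (6), $M$ and $W$ are within a factor $\Lambda$ of each other, and $\hat d_v/w_v\in[1/\Lambda,2\Lambda]$. Then $u_s$ and $u^w_s$ are within a factor $4\Lambda^2$, and $\min\{1,\hat d_x\hat d_y/M\}$ and $\varphi(x,y)$ are within a factor $4\Lambda^3$. So $\Phi$ and $\Phi^w$ are within a factor $64\Lambda^7$.

We do not condition on (6). We prove bounds in terms of $w$ alone, and intersect with (6) at the end.

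*Exposure.* Fix $s,t$ and $r,r'<n$. Run the two BFSs to radii $r$ and $r'$. This reveals exactly the pairs with an endpoint in $I=B_{r-1}(s)\cup B_{r'-1}(t)$.

The revealed pairs determine the spheres $X=X_r(s)$ and $Y=X_{r'}(t)$, their orderings and the values $\Phi^w_{st}$ on $X\times Y$. They also determine whether $d(s,t)>r+r'$, which means that the two balls are disjoint. Conditioned on them, the pairs outside $I$ are independent edges with their original probabilities. If the balls are disjoint, then $X$ and $Y$ are disjoint and avoid $I$. We now work under this conditioning, and write $w(X)=\sum_{x\in X}w_x$.

*Condition (a).* If the balls are disjoint, Definition 3.1 gives
$$\Pr(e(X,Y)=0)\le\exp\big(-w(X)w(Y)/(\kappa W)\big).$$
So, except with probability $n^{-80}$, $d(s,t)>r+r'+1$ implies $w(X)w(Y)\le\kappa\Lambda W$. Under (6), this gives $\mathrm{vol}(X)\,\mathrm{vol}(Y)\le\kappa\Lambda^4M$.

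*Condition (b).* Suppose the balls are disjoint, and fix $x\in X$ and $y\in Y$. The count $e=e(P_s(x),P_t(y))$ is a sum of independent indicators. By (5) and Lemma A.3, its mean $\mu$ is at least $\Phi^w_{st}(x,y)/(2\kappa)$.

If $\mu\ge\Lambda$, then (1) gives $e\ge\mu/2$ except with probability $n^{-10}$. Whether or not $\mu\ge\Lambda$, we thus have $\mu\le\Lambda(1+e)$ except with that probability. Under (6), this gives $\Phi_{st}(x,y)\le128\kappa\Lambda^8(1+e)$.

*Condition (c).* Here the balls may overlap. By definition, both endpoints of a link lie outside $I$. Therefore
$$Q=\sum_{(x,y)\text{ link}}\min\{1,1/\Phi^w_{st}(x,y)\}$$
is a sum of independent terms in $[0,2]$, one for each unordered pair outside $I$. By (5) and Lemma A.3,
$$\mathbb EQ\le\sum_{x\in X}\sum_{y\in Y}\frac{\kappa\,\varphi(x,y)}{u^w_s(x)\,u^w_t(y)\,\varphi(x,y)}\le\kappa K^2 .$$
Applying (1) to $Q/2$ gives $Q\le12\kappa K^2$, except with probability $2^{-6K^2}\le n^{-10}$. Under (6), replacing $\Phi^w$ by $\Phi$ multiplies the sum by at most $64\Lambda^7$. The sum in (c) is then $O(\kappa\log^{11}n)$ for this pair $(s,t)$.

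A union bound over at most $n^6$ tuples $(s,t,r,r',x,y)$ proves the claim on $\gamma$.

*Growth.* For $a\ge1$, let
$$J_s(a)=w_s+\sum_{r\ge1}w(X_r(s))\,\mathbf 1[w(B_{r-1}(s))\le a].$$
Given the BFS from $s$ up to radius $r-1$, the mean of $w(X_r(s))$ is at most
$$\sum_{x\in X_{r-1}(s)}\ \sum_{y\notin B_{r-1}(s)}p_{xy}w_y\le\kappa\bar w\,w(X_{r-1}(s)).$$
Always $\sum_{r\ge1}w(X_{r-1}(s))\,\mathbf 1[w(B_{r-1}(s))\le a]\le a$. Hence $\mathbb EJ_s(a)\le w_s+\kappa\bar wa$. Since $W/n\le\bar w$ by Cauchy–Schwarz, the mean of $\frac1n\sum_sJ_s(a)$ is at most $2\kappa\bar wa$.

Apply Markov's inequality to each power of two $a\in[1,2n^2]$. The function $J_s$ is nondecreasing, and constant for $a\ge n^2$. So with probability $1-O(1/\log n)$,
$$\frac1n\sum_sJ_s(a)\le4\kappa\bar wa\ln^2n\qquad\text{for all }a\ge1.$$
A search with budget $c$ reaches radius $r\ge1$ only if $\mathrm{vol}(B_{r-1}(s))\le c$. Under (6), this gives $\mathrm{vol}(B_{r_s(c)}(s))\le\Lambda J_s(\Lambda(1+c))$. Thus $\Gamma\le4\kappa\bar w\Lambda^2\ln^2n$. ∎

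**Proof of Proposition 4.7.** We have $|X_r(s)|\le\frac32(\Delta-1)^r$, $\hat d_v\le4(\Delta-1)$ and $M\ge n$. Since $G$ is connected, conditions (a)–(c) only concern $r+r'\le D-2$. For such radii, the product of the sizes of two spheres is at most $\frac94(\Delta-1)^{D-2}$.

In (a), the product of the volumes is therefore at most $9(\Delta-1)^D$. In (b), $u_s(x)$ is at most the size of its sphere, so $\Phi_{st}(x,y)\le36(\Delta-1)^D/n$. In (c), each of the at most $n\Delta$ ordered edges is a link of at most $\frac94(\Delta-1)^{D-2}$ pairs $(s,t)$, so the average is at most $36(\Delta-1)^D/n$.

Finally, a search with budget $c$ finds at most $1+c$ nodes. Hence $\Gamma\le\Delta+1$. ∎

### A.5 Proofs of Section 4.5

**Proof of Proposition 4.9.** By taking three copies of the node set, we may assume that the input is tripartite, with parts $V_1,V_2,V_3$ of size $k$. Let $Q=100k$, and build $G$ as follows.

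- Keep all edges incident to $V_2$.
- Subdivide each edge $ac$, with $a\in V_1$ and $c\in V_3$, by a new node $x_{ac}$.
- Add two adjacent nodes $z_1$ and $z_3$, joined to all of $V_1$ and all of $V_3$ respectively.
- Attach $Q-1$ leaves to every node of $V_1\cup V_3$.

Then $200k^2\le n\le204k^2$, $m=O(n)$ and $D=O(1)$.

A shortest path with internal node $x_{ac}$ contains $a,x_{ac},c$ consecutively. Follow it beyond $c$. It cannot continue to $z_3$, because $d(a,z_3)=2$. It cannot reach another node of $V_1\cup V_3$, because all those nodes are within distance 3 of $a$. So it ends at $c$, at a leaf of $c$, or at one of at most $2k$ other neighbours of $c$. The same holds on the side of $a$.

Let $\nu$ be the number of triangles containing the edge $ac$. There are $Q^2$ unordered pairs formed by $a$ or one of its leaves, and $c$ or one of its leaves. Each sends a fraction $1/(1+\nu)$ of its shortest paths through $x_{ac}$. All other unordered pairs contribute at most $4kQ+4k^2\le0.05\,Q^2$.

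Let $b_0=2Q^2/(n(n-1))$, which is at least $1/n$. Then $b(x_{ac})\ge b_0$ if $\nu=0$, and $b(x_{ac})\le0.55\,b_0$ if $\nu\ge1$. By (4) with $\eta=1/5$, the estimate is at least $0.8\,b_0$ in the first case and at most $0.75\,b_0$ in the second. The estimates therefore reveal whether any edge $ac$ lies in a triangle. ∎
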